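\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\title[A short disproof of the sub-Riemannian Sard conjecture]
{One chain of bumps suffices: a short disproof of the sub-Riemannian Sard conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerario, Rizzi and Tiberio constructed a rank-two distribution of step five on $\R^4$ whose endpoint map has no regular values, together with a compact family of singular curves whose endpoints cover an open set. We give a short, self-contained proof of their full theorem. One function given by a closed formula replaces their two systems of normalized and symmetrized bumps. The compact family needs no separate construction, because Baire's theorem supplies it.
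\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a smooth bracket-generating distribution on a connected manifold $M$. Its \emph{step} is the least $s$ such that brackets of length at most $s$ span the tangent space at every point. Let $\Omega_{q_0}$ be the Hilbert manifold of horizontal $W^{1,2}$ curves $\gamma:[0,1]\to M$ with $\gamma(0)=q_0$. A curve is \emph{singular} if it is a critical point of the endpoint map $\E:\Omega_{q_0}\to M$, $\E(\gamma)=\gamma(1)$.

The Sard conjecture of Zhitomirskii and Montgomery \cite[\S10.2]{M} asserted that the critical values of $\E$ form a null set. Agrachev \cite[Problem III]{A} asked whether there is always at least one regular value. Lerario, Rizzi and Tiberio settled both questions in the negative.

\begin{theorem}[{\cite[Theorem 1.1]{LRT}}]
There is a smooth bracket-generating distribution $\Delta$ on $\R^4$, of rank two and step five, such that for $q_0=0$ the following hold.
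\begin{enumerate}
\item[(i)] Every point of $\R^4$ is the endpoint of a singular curve. That is, $\E$ has no regular values.
\item[(ii)] There is a compact set $\mathcal K\subset\Omega_0$ of singular curves such that $\E(\mathcal K)$ contains a nonempty open set. For every sub-Riemannian metric on $\Delta$, the curves in $\mathcal K$ have uniformly bounded length.
\end{enumerate}
\end{theorem}

Wang and Zelenko \cite{WZ} have since obtained (i) for an equiregular distribution in dimension nine, by a more elaborate version of the same construction. They also announce a modification of the four-dimensional example, with details deferred. To our knowledge, the original proof is the simplest one available for the Theorem.

\subsection*{What is new}
This note gives a simpler proof. We keep three ideas from \cite{LRT}: the cubic form of the distribution; the encoding of binary digits by a choice between two branches, which goes back to Kupka \cite{K}; and the broken line that ends each curve. We replace the two constructions that carry the technical work there.

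\smallskip
\emph{The bumps.} In \cite{LRT}, each of the two vertical directions has its own system of bumps and its own family of loops. The bumps are rescaled one by one to have prescribed integrals. They are then doubled by reflection to cancel a first moment, and copied at a second accumulation point, so that each pair produces a displacement exactly along a coordinate axis. We use the single one-sided chain \eqref{eq:a}, with no moment condition. The displacements of loops form a group, and \emph{shifting the binary digits by one place} produces the second direction; see \eqref{eq:shift}.

\smallskip
\emph{The compact family.} In \cite{LRT}, part (ii) requires a family of controls indexed by $\{0,1\}^{\mathbb N}\times\{0,1\}^{\mathbb N}\times[1,2]^2$, with fixed time parametrizations and Sobolev estimates to prove its continuity. We show that (ii) is a formal consequence of (i) once the curves in (i) are smoothly parametrized. The family, the parametrizations and the Sobolev estimates are no longer needed.

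\smallskip
In addition, we verify singularity by differentiating one scalar integral. This is a case of the criterion \cite[Lemma 2.1]{LRT} in which the boundary term vanishes, and we prove it directly. Section~\ref{sec:proof} contains the entire proof. Beyond calculus, it uses only the theorems of Arzel\`a--Ascoli and Baire.

\section{The proof}\label{sec:proof}

Fix a smooth $1$-periodic function $\varphi\ge0$ that vanishes near the integers and is not identically zero. Put $a(x)=0$ for $x\le0$, and
\begin{equation}\label{eq:a}
a(x)=t\,2^{-t/3}\varphi(t),\qquad t=1/x,\qquad\text{for }x>0.
\end{equation}
Each derivative of $\varphi$ is bounded, so $a^{(k)}(x)=O(t^{2k+1}2^{-t/3})\to0$ as $x\to0^+$, for every $k\ge0$. Hence $a$ is smooth on $\R$. On $\R^4$, with coordinates $(x,y,z_1,z_2)$, let $\Delta$ be the rank-two distribution spanned by
\[
X=\partial_x+P(x,y)\,(x\,\partial_{z_1}+\partial_{z_2}),\qquad Y=\partial_y,
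\qquad\text{where } P=3a(x)y^2-2y^3 .
\]
Since $P_y=6y(a(x)-y)$, we have
\begin{equation}\label{eq:Z}
P_y=0\quad\text{and}\quad P=y^3\qquad\text{on }Z:=\{y=0\}\cup\{y=a(x)\}\subset\R^2 .
\end{equation}

A horizontal curve from the origin is determined by its projection $c=(x,y)$, which is an arbitrary element of $H=\{c\in W^{1,2}([0,1],\R^2):c(0)=0\}$. This identification of $\Omega_0$ with $H$ is the usual global chart, $\dot c$ being the control. In this chart the endpoint map is the smooth map
\[
\E(c)=\bigl(c(1),D(c)\bigr),\qquad D(c)=\Bigl(\int_c xP\dd x,\ \int_c P\dd x\Bigr).
\]

\subsection*{Step 1: $\Delta$ has step five}
The fields $X$, $Y$ and
\[
W=[Y,[Y,[Y,X]]]=-12\,(x\,\partial_{z_1}+\partial_{z_2}),\qquad [X,W]=-12\,\partial_{z_1}
\]
span $\R^4$ at every point, so the step is at most five. The coefficients of $X$ and $Y$ do not depend on $z$. Hence the $z_1$-component of a bracket of length $k$ is either zero or, up to sign, a partial derivative of $xP$ of order $k-1$. Since $a(0)=0$, we have $xP=O(|(x,y)|^4)$ at the origin. So this component vanishes there for $k\le4$, and the step is exactly five.

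\subsection*{Step 2: loops in $Z$ produce every displacement}
Let
\[
G=\{D(c): c\text{ is a piecewise smooth loop in $Z$ based at }(0,0)\}.
\]
Loops can be concatenated and reversed, so $G$ is a subgroup of $\R^2$. We claim that $G=\R^2$.

For $S\subset\{1,2,\dots\}$, let $\varphi_S$ equal $\varphi$ on the intervals $[n,n+1]$ with $n\in S$, and $0$ elsewhere. Define $a_S$ in the same way as $a$, with $\varphi_S$ in place of $\varphi$. The function $\varphi_S$ is smooth with bounded derivatives, so $a_S$ is smooth, as before. Its graph lies in $Z$.

Consider the loop that goes from $(0,0)$ to $(1,0)$ along the graph of $a_S$ and returns along the $x$-axis. By \eqref{eq:Z}, the substitution $t=1/x$ and the periodicity of $\varphi$, the value of $D$ on this loop is
\begin{equation}\label{eq:v}
v(S)=\int_0^1(x,1)\,a_S(x)^3\dd x
=\int_1^\infty(1,t)\,2^{-t}\varphi_S(t)^3\dd t
=\sum_{n\in S}2^{-n}(A,\ nA+B),
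\end{equation}
where $(A,B)=\int_0^1(1,s)\,2^{-s}\varphi(s)^3\dd s$. Note that $A>0$.

Given $\theta\in[0,1]$, take a binary expansion $\theta=\sum_{n\in S}2^{-n}$, and let $S+1=\{n+1:n\in S\}$. By \eqref{eq:v}, the group $G$ contains
\begin{equation}\label{eq:shift}
v(S)=(A\theta,\ *)\qquad\text{and}\qquad 2v(S+1)-v(S)=(0,\ A\theta),
\end{equation}
where the value of $*$ is irrelevant. Every real number is an integer multiple of some $A\theta$. So $G$ contains a vector with any prescribed first coordinate, and it contains $\{0\}\times\R$. Hence $G=\R^2$.

\subsection*{Step 3: proof of (i)}
Let $(x_*,y_*,z_*)\in\R\times\R\times\R^2$. Let $c$ follow a loop in $Z$ on which $D=z_*$, then the $x$-axis to $(x_*,0)$, and then the line $x=x_*$ to $(x_*,y_*)$. The form $P\dd x$ vanishes along the last two segments, so $\E(c)=(x_*,y_*,z_*)$.

The path consists of finitely many smooth arcs. We traverse each of them with a smooth time change whose derivatives all vanish at both ends. This makes $c:[0,1]\to\R^2$ a $C^\infty$ map and does not change $\E(c)$.

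Put $Q=(x-x_*)P$. The composition of $\E$ with the nonzero linear form $z_1-x_*z_2$ is the functional $J=\int Q\dd x$ on $H$. Our path lies in $Z\cup\{x=x_*\}$, so $Q_y=0$ along it. Therefore, for every $(\xi,\eta)\in H$,
\[
\mathrm dJ_c(\xi,\eta)=\int_0^1\bigl[(Q_x\xi+Q_y\eta)\,\dot x+Q\,\dot\xi\,\bigr]\dd\tau
=\int_0^1\frac{\mathrm d}{\mathrm d\tau}\bigl[Q(c)\,\xi\bigr]\dd\tau=0,
\]
because $\xi(0)=0$ and $Q(c(1))=0$. Thus $\mathrm d\E_c$ is not surjective. Every point of $\R^4$ is therefore the endpoint of a $C^\infty$ singular curve.

\subsection*{Step 4: proof of (ii)}
For $N=1,2,\dots$, let $\mathcal K_N$ be the closure in $H$ of the set of $C^\infty$ singular curves $c$ with $\|c\|_{C^2}\le N$. By the Arzel\`a--Ascoli theorem that set is relatively compact in $C^1$, hence in $H$. So $\mathcal K_N$ is compact. It consists of singular curves, because surjectivity of $\mathrm d\E_c$ is an open condition on $c$.

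By Step 3, the compact sets $\E(\mathcal K_N)$ cover $\R^4$. By Baire's theorem one of them has nonempty interior, and we take $\mathcal K$ to be the corresponding $\mathcal K_N$. For any sub-Riemannian metric, length is continuous on $\Omega_0$ and hence bounded on $\mathcal K$. This proves the Theorem. \qed

\section{Complements}

The following remarks are not needed for the Theorem.

\begin{remark}[The open set can be prescribed]
Every bounded subset of $\R^4$ lies in some $\E(\mathcal K_N)$. Indeed, the vectors $v(S)$ are uniformly bounded. So, by \eqref{eq:shift}, targets in a bounded set require only a bounded number of the loops used in \eqref{eq:v} and their reversals, followed by two segments of bounded length. Moreover $|a_S^{(k)}|\le|a^{(k)}|$ pointwise for all $S$ and $k$. If we use one fixed time change and give equal time to all arcs, the resulting curves are bounded in $C^2$.
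\end{remark}

\begin{remark}[One chain also suffices in higher dimensions]
For all $r,m\ge2$, statements (i) and (ii) hold for a bracket-generating distribution of rank $r$ on $\R^{r+m}$.

For $r=2$, take $X=\partial_x+P\,w(x)\cdot\partial_z$ with $w=(x^{m-1},\dots,x,1)$, and replace the factor $t$ in \eqref{eq:a} by $t^{(m+1)/3}$. The brackets $\operatorname{ad}_X^j\operatorname{ad}_Y^3X=-12\,w^{(j)}\cdot\partial_z$, $0\le j<m$, span the $z$-directions. Formula \eqref{eq:v} becomes
\[
v(S)=\int_1^\infty(1,t,\dots,t^{m-1})\,2^{-t}\varphi_S(t)^3\dd t
=\sum_{n\in S}2^{-n}\bigl(p_0(n),\dots,p_{m-1}(n)\bigr),
\]
where $p_j$ is a polynomial of degree $j$ with leading coefficient $A$. Taking finite differences of order $j<m$, we see that $G$ contains
\[
\sum_{i=0}^j(-1)^{j-i}\binom ji\,2^i\,v(S+i)=(\underbrace{0,\dots,0}_{j},\ j!\,A\theta,\ *,\dots,*).
\]
Prescribing the coordinates one after another gives $G=\R^m$. Step 3 applies with the linear form $z_{m-1}-x_*z_m$.

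For $r>2$, take the product with $(\R^{r-2},T\R^{r-2})$. The endpoint map is then a product, so a singular curve paired with a straight segment is singular. In all cases Step 4 is unchanged.
\end{remark}

\begin{remark}[Relation to self-affine sets]
The terms of the series \eqref{eq:v} form an orbit of a Jordan block with eigenvalue $1/2$. Digit sums along such orbits are studied in the theory of self-affine sets, where producing interior points takes some work; see Hare and Sidorov \cite{HS}. We avoid that problem because we need only the group that these sums generate.
\end{remark}

\end{document}
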